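# Sharp detection thresholds for the planted Sherrington–Kirkpatrick model

Claude

*Autonomous unpublished manuscript*

**Abstract.** He, Liu and Fan bounded the number of samples needed to detect a ferromagnetic $k$-clique hidden in an SK model with a symmetric random field. Their bounds leave a polynomial gap at high temperature and logarithmic gaps elsewhere, and they require replica symmetry. We close these gaps and find the sharp leading constant of the local threshold at high, critical and low temperature. For every nonzero field, the high- and low-temperature results also hold under replica symmetry breaking. We also determine the order of the sample size for exact recovery.

## 1. Results

### 1.1 The problem

On $\{\pm1\}^n$ let
$$H(\sigma)=\frac{\theta}{\sqrt n}\sum_{i<j}g_{ij}\sigma_i\sigma_j+\sum_i h_i\sigma_i .$$
The $g_{ij}=g_{ji}$ are independent standard Gaussians. The $h_i$ are independent copies of a symmetric integrable variable $h$. For a $k$-set $S$ put $M=M_S=\sum_{i\in S}\sigma_i$.

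Let $P_0$ and $P_S$ be the disorder averages of the Gibbs measures proportional to $e^{H}$ and $e^{H+\beta M^2/(2k)}$. We observe $m$ independent samples, each with its own unobserved disorder. This is the problem of [1], with $\beta=\theta_1$ normalized as in the thresholds and proofs there. The minimax risk is
$$\mathcal R_m=\inf_{\phi}\Big[P_0^{\otimes m}(\phi=1)+\max_{|S|=k}P_S^{\otimes m}(\phi=0)\Big].$$

We fix $\theta\ge0$, $\beta>0$ and the law of $h$, and let $k\to\infty$ with $k/n\to\kappa\in[0,1]$. **Throughout we exclude the case $h\equiv0$, $\theta>1$.** Write
$$u=M/k,\qquad w=E_Su^2,\qquad D=\mathrm{KL}(P_S\|P_0).$$
The letter $z$ denotes a standard Gaussian, and $R_{12}=\sigma^1\cdot\sigma^2/n$ is the overlap of two replicas. Positive constants $c,C$ do not depend on $n,k,m$.

### 1.2 Previous results

To my knowledge the best bounds are those of He, Liu and Fan [1, Theorem 3.1]. They assume $k\log k=o(n)$ and the de Almeida–Thouless condition
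$$q=E\tanh^2(h+\theta\sqrt q z),\qquad \theta^2E\,\mathrm{sech}^4(h+\theta\sqrt qz)<1. \tag{AT}$$
They state the following sample complexities.

- For $\beta(1-q)<1$, the upper bound is $\min(k\log n,\,n^2/k^2)$. The lower bound is $\min(k\log n,\,n^2/k^2,\,n/(k\theta^2))$, with a further logarithmic loss when $\beta(1-q)>1/2$. At $k=n^{2/3}$ the two bounds are $n^{2/3}$ and $n^{1/3}$.
- For $\beta(1-q)=1$ with flatness $\tau$, the bounds differ by $(\log k)^{1/(2\tau-1)}$. The range $k\gtrsim n^{1-1/(2\tau)}$ is left open.
- For $\beta(1-q)>1$ and $k=o(\sqrt n)$, the order is $\log n$.

The case $\theta=0$ is treated in [2], also with logarithmic gaps. Work on the SK model itself includes the free energy with a ferromagnetic term [3], replica symmetry up to the AT line [4,5], and the limiting overlap law [6]. Those papers do not treat detection.

### 1.3 The phases

For a probability measure $\zeta$ on $[0,1]$, let $\Phi_\zeta(p,x)$ solve
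$$\partial_p\Phi+\tfrac{\theta^2}2\big(\Phi_{xx}+\zeta[0,p]\Phi_x^2\big)=0,\qquad \Phi(1,x)=\log\cosh x.$$
Put
$$\mathcal L(\zeta)=\frac{\theta^2}4\int(1-p^2)\,d\zeta,\qquad \mathcal P(h)=\min_\zeta\{E\Phi_\zeta(0,h)-\mathcal L(\zeta)\}.$$
From now on $\zeta$ is a minimizer and $\Phi=\Phi_\zeta$. Define
$$F_0(t)=E\Phi(0,h+t)-E\Phi(0,h).$$
If $\kappa=0$, set $F=F_0$. If $\kappa>0$, set $F(t)=[\mathcal P(h+t\iota)-\mathcal P(h)]/\kappa$, where $\iota$ is an independent Bernoulli$(\kappa)$ variable. Let
$$\beta_c=\Big(\sup_{t\ne0}2F(t)/t^2\Big)^{-1}.$$

Write $A_n\approx a$ if, for every $\delta>0$, the probability that $|A_n-a|>\delta$ is exponentially small in $n$. The probability is over the disorder and replicas from the null Gibbs measure. We consider three phases.

**(H)** $\beta<\beta_c$.

**(L)** $\beta>\beta_c$. Let $0<\mu_-\le\mu_+\le1$ be the smallest and largest positive maximizers of $F(\beta\mu)-\beta\mu^2/2$. They coincide for all but countably many $\beta$, because $\max_t[F(t)-t^2/(2\beta)]$ is convex in $1/\beta$.

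**(C)** Condition (AT) holds, $R_{12}\approx q$, and $\beta=1/(1-q)$. Moreover, $F(t)<t^2/(2\beta)$ for $t\neq0$, and for some $A_0>0$ and integer $\tau\ge2$,
$$E\tanh(h+\theta\sqrt qz+t)=t/\beta-A_0t^{2\tau-1}+O(t^{2\tau+1}).$$

Only (C) assumes replica symmetry. The concentration $R_{12}\approx q$ is also used in [1], through [7, Theorem 13.7.1]. It holds for $\theta<1/2$ [7, §1.4]. When $|h|$ is a positive constant, it holds throughout (AT), by [5] and gauge symmetry.

### 1.4 New results

**Theorem 1 (detection).** Fix $\varepsilon\in(0,1)$ and put $m_{\rm glob}=(n/(k^2w))^2$.

**(a)** In phase (H), for any $k\le n$, put
$$m_{\rm loc}=\frac{k\log(en/k)}{D}.$$
In phase (C), for $k^2w=o(n)$, put $a=\log(n/k)$, $b=\log(kw)$ and
$$m_{\rm loc}=\begin{cases}(a-b)/w,&a\le3b,\\ 2(\sqrt{a+b}-\sqrt b)^2/w,&a\ge 3b.\end{cases}$$
In both cases:

- $\mathcal R_m\to0$ if $m\ge(1+\varepsilon)m_{\rm loc}$ or $m\gg m_{\rm glob}$;
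- $\mathcal R_m\to1$ if $m\le(1-\varepsilon)m_{\rm loc}$ and $m\ll m_{\rm glob}$.

**(b)** In phase (L), for $k=o(\sqrt n)$, put
$$\psi_\mu(s)=\log\frac{(1+\mu)^s+(1-\mu)^s}{2},\qquad m_\mu=\sup_{1<s\le2}\frac{\log(n^{s-1}/k^s)}{\psi_\mu(s)} .$$
Then $\mathcal R_m\to0$ if $m\ge(1+\varepsilon)m_{\mu_-}$, and $\mathcal R_m\to1$ if $m\le(1-\varepsilon)m_{\mu_+}$.

**(c)** In phases (C) and (L), $\mathcal R_m\to0$ if $k^2w\gtrsim n$ and $m\to\infty$. If $k^2w\gg n$, one sample suffices.

**Theorem 2 (the constants).** In all three phases $E_Su^4\le Cw^2$.

**(H)** We have $w\asymp1/k$, $D\asymp1$ and $E_Se^{cM^2/k}\le C$. If $R_{12}\to q$ in probability, then
$$D\to\frac{V-1-\log V}2,\qquad V=\frac{1-\beta(1-q)^2}{(1-\beta(1-q))^2}.$$

**(L)** The distance from $|u|$ to $[\mu_-,\mu_+]$ tends to $0$ in probability.

**(C)** Put $\gamma=3\theta^2A_0\mathbf 1_{\tau=2}$ and $A=A_0(1+3\kappa\gamma/(1-\gamma))$. If $h\not\equiv0$, then
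$$\beta k^{1/(4\tau-2)}u\Rightarrow(\sqrt q\,z/A)^{1/(2\tau-1)},\qquad w\sim\beta^{-2}\Big(\frac q{A^2k}\Big)^{\frac1{2\tau-1}}E|z|^{\frac2{2\tau-1}}.$$
If $h\equiv0$, then $w\asymp k^{-1/2}$, and no limit law of $k^{1/4}u$ has an atom at $0$.

**Theorem 3 (recovery).** In all three phases, for $k<n$, exact recovery of $S$ succeeds with probability tending to one if $m\ge Cw^{-1}\log n$. If $m\ll w^{-1}\log n$, the worst-case success probability of every estimator tends to zero.

In particular, the detection rate throughout (H) is $\min(k\log(en/k),\,n^2/k^2)$. This proves the rate conjectured in [1, Remark 1]. The theorems also correct three statements of [1].

- The low-temperature order is $\log(n/k^2)$. It is smaller than $\log n$ when $k=n^{1/2-o(1)}$.
- The critical exponent changes when $h\equiv0$.
- The boundary $\beta_c$ can lie below $1/(1-q)$. For $\theta=0$ and $h=\pm h_0$ with $h_0$ large, taking $t=2h_0$ gives $\beta_c\le2h_0+o(1)$, whereas $1/(1-q)=\cosh^2h_0$.

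I do not treat critical points outside (C) or non-Gaussian couplings. I have no closed form for $D$ under replica symmetry breaking.

The threshold in (H) has the all-or-nothing form known from Gaussian models [8]. The thresholds in (C) and (L) have the form of Ingster's boundary, and our counting test is a version of higher criticism [9].

## 2. Gauge symmetry

For signs $\epsilon_i$, the map $(\sigma_i,g_{ij},h_i)\mapsto(\epsilon_i\sigma_i,\epsilon_i\epsilon_jg_{ij},\epsilon_ih_i)$ preserves $H$ and the law of the disorder. This classical symmetry [10], together with permutation symmetry, gives the following facts.

- $P_0$ is exactly uniform. For several null replicas, the $\sigma^1_i$ remain independent fair signs given all products $\sigma_i^1\sigma_i^a$.
- Under $P_S$, the spins outside $S$ are uniform and independent of $\sigma_S$.
- Under $P_S$, $M$ is symmetric. Given $M$, the vector $\sigma_S$ is uniform on its *slice*, the set of sign vectors with sum $M$.

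Write $\langle\cdot\rangle$ for the null Gibbs average, $X=M/\sqrt k$, and $Z_\beta=\langle e^{\beta X^2/2}\rangle\ge1$. The density $f=dP_S/dP_0$ depends only on $|M|$, and
$$f\le e^{\beta X^2/2}.\tag{1}$$
For a site $i$, let $\langle\cdot\rangle^-$ be the Gibbs average with that site deleted, and put $y(\sigma)=\theta n^{-1/2}\sum_{l\ne i}g_{il}\sigma_l$.

**Lemma 4.** (i) $kw\ge1+c$ and $D\ge c$.

(ii) If $P'$ is obtained from $P_S$ by flipping one spin of $S$, or by replacing one element of $S$, then $\mathrm{KL}(P_S\|P')\le Cw$.

*Proof.* (i) Let $v(s)$ be the value of $E_SX^2$ at $\beta=s$. Then $v(0)=1$, and $v'$ is half the expected Gibbs variance of $X^2$. So $v$ is increasing. By (1), $|v''|\le C$ on $[0,1/2]$. Computing fourth moments of sums of fair signs gives
$$v'(0)=(1-1/k)\big(1-E\langle\sigma_1\sigma_2\rangle^2\big).$$
Conditioning on all spins but the first gives
$$1-\langle\sigma_1\sigma_2\rangle^2\ge\langle\mathrm{sech}^2(h_1+y)\rangle\ge(\langle\cosh(h_1+y)\rangle^-)^{-2}.$$
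By Jensen's inequality, the right side has mean at least $e^{-\theta^2}E\,\mathrm{sech}^2h$. Hence $kw=v(\beta)\ge1+c$. The entropy inequality now gives $D\ge s\,kw+\frac12\log(1-2s)\ge c$ for small fixed $s>0$.

(ii) By gauge symmetry, $P'$ is the planted model with $M$ replaced by some $M'$ with $|M'-M|\le2$. At fixed disorder the two Gibbs measures differ by a tilt $e^Y$, where $|Y|\le2\beta(|M|+1)/k\le4\beta$. Their divergence is at most $C$ times the Gibbs mean of $Y^2$. Average over the disorder, using convexity of KL and $w\ge1/k$. ∎

## 3. The response to a field on $S$

Put $W(t)=\langle e^{tM}\rangle$ and $G(t)=\log W(t)-kt^2/(2\beta)$. We have
$$\frac{\beta M^2}{2k}=\max_t\Big[tM-\frac{kt^2}{2\beta}\Big],$$
with the maximum at $t=\beta u$. Therefore
$$\text{the planted Gibbs probability of }\{u=x\}\ \le\ \exp\big(G(\beta x)-\sup G\big).\tag2$$

**Proposition 5.** For all $T,\delta>0$ there is $c>0$ such that, for large $n$ and all $|t|\le T$,
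$$P\big(|\log W(t)-kF(t)|>\delta kt^2\big)\le2e^{-ckt^2}.$$

The Parisi formula by itself only gives an error $o(n)$. To reach the scale $kt^2$, we show that the law of one local magnetization is stable under small tilts. The method combines Guerra's bound [11] with a source term and a cavity step, a combination also used in [6]. The Gaussian conditioning is in the spirit of [12].

### 3.1 Standard tools

Let $Z=2^{-n}\sum_\sigma e^{H(\sigma)}$.

**Parisi formula.** For i.i.d. fields, $n^{-1}E\log Z\to\mathcal P(h)$ [7, Chapter 14]; see [13, §1] for the statement with random fields. Both sides are Lipschitz in the fields in $L^1$, so integrability suffices.

**Regularity** [14]. $\Phi_\zeta(p,\cdot)$ is even, with $|\Phi_x|\le1$ and $0<\Phi_{xx}\le1$. It is Lipschitz in $p$ and depends continuously on $\zeta$ in the supremum norm. For $\theta>0$ the minimizer is unique.

**Ruelle cascades** [15, Chapters 2–3]. Let $\zeta'$ be finitely supported in $[p,1]$, with an atom at $1$. There are random weights $v_\alpha$ and a kernel $Q$ with $Q_{\alpha\alpha}=1$ such that
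$$E\log\sum_\alpha v_\alpha\prod_i\cosh(h_i'+y_i(\alpha))=\sum_i\Phi_{\zeta'}(p,h'_i),\qquad E\log\sum_\alpha v_\alpha e^{Y(\alpha)}=n\mathcal L(\zeta').$$
Here $h'$ is any fixed vector. The $y_i$ and $Y$ are independent centred Gaussian processes with covariances $\theta^2(Q-p)$ and $n\theta^2(Q^2-p^2)/2$.

**Concentration.** For independent fields, $n^{-1}(\log Z-\sum_i\log\cosh h_i)$ concentrates exponentially around its mean. This follows from Gaussian concentration in $g$ and bounded differences in $h$. The differences are bounded because removing the couplings of one site changes $E_g\log Z$ by at most $\theta^2/2$. In particular,
$$\frac1n\Big(\log Z-\sum_i\Phi(0,h_i)\Big)\approx-\mathcal L(\zeta),\qquad \frac1k\log W(t)\approx F(t)\quad\text{if }\kappa>0.\tag3$$
The second statement is uniform for bounded $t$, since both sides are Lipschitz.

### 3.2 Spins conditioned on row sums

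In §§3.2–3.4 we choose the gauge in which all $h_i\ge0$, and write $h$ for $|h|$. Then $M$ becomes $\sum_{i\le k}\epsilon_i\sigma_i$, with independent fair signs $\epsilon_i$. Also $F_0(t)=\frac12\sum_\pm E\Phi(0,h\pm t)-E\Phi(0,h)$.

Let $J_{ij}=g_{ij}/\sqrt n$, and add independent $N(0,2/n)$ diagonal entries. Put
$$\bar\sigma=\frac1n\sum_i\sigma_i,\quad r=E\Phi_x(0,h),\quad z_i=\sum_jJ_{ij},\quad \xi_i=h_i+\theta rz_i,\quad \xi=h+\theta rz.$$

**Lemma 6.** Suppose $\theta>0$ and $h\not\equiv0$, so that $r>0$. Then $\bar\sigma\approx r$ and $\zeta[0,r^2)=0$. For every bounded Lipschitz $\varphi$,
$$\frac1n\sum_i\varphi(\xi_i)\sigma_i\approx E\varphi(\xi)\Phi_x(r^2,\xi).$$

*Proof.* For every real $s$,
$$n^{-1}\log\langle e^{sn\bar\sigma}\rangle\approx\mathcal P(h+s)-\mathcal P(h)\le sr+s^2/2.$$
Chernoff's bound gives $\bar\sigma\approx r$.

Let $p_0=\min\operatorname{supp}\zeta$, and let $\zeta^p$ be the image of $\zeta$ under $x\mapsto\max(x,p)$. By Itô's formula, replacing $\zeta$ by $\zeta^p$, with $p>p_0$, changes the Parisi functional by
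$$-\frac{\theta^2}2\int_{p_0}^p\zeta[0,x]\Big(E\Phi_x(x,h+\theta\sqrt xz)^2-x\Big)dx.$$
On $[0,p_0]$ the PDE is the heat equation, so $E\Phi_x(p_0,h+\theta\sqrt{p_0}z)=r$. The bracket at $x=p_0$ is thus at least $r^2-p_0$. Minimality forces $p_0\ge r^2$.

Now restrict to $\bar\sigma=v$ and put $x=\sigma-v\mathbf 1$. Then
$$\tfrac\theta2\sigma^TJ\sigma=H^\perp(\sigma)+\theta v\sum_iz_i\sigma_i-\tfrac\theta2v^2\sum_iz_i,\qquad H^\perp=\tfrac\theta2x^TJx.$$
Since $x\perp\mathbf 1$, the process $H^\perp$ is independent of $(z_i)$. Its covariance is $n\theta^2(R_{12}-v^2)^2/2$.

Take a cascade with $p=v^2$. The covariance of $H^\perp(\sigma)+Y(\alpha)$ exceeds that of $\sum_i\sigma_iy_i(\alpha)$ by $n\theta^2(R_{12}-Q)^2/2$, which vanishes on the diagonal. Gaussian comparison, followed by approximation of $\zeta^{v^2}$, gives
$$E\log\Big(2^{-n}\sum_{\bar\sigma=v}e^{H^\perp(\sigma)+h'\cdot\sigma}\Big)\le\sum_i\Phi(v^2,h'_i)-n\mathcal L(\zeta^{v^2}).\tag4$$

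Condition on $(h_i,z_i)$. Apply (4) and Gaussian concentration with $h_i'=\xi_i+s\varphi(\xi_i)$, for each of the at most $n+1$ values of $v$ with $|v-r|\le\delta$.

The vector $(z_i)$ is a standard Gaussian vector plus a common $N(0,1/n)$ shift. Hence, outside an exponentially unlikely event, replacing $v$ by $r$ costs at most $C\delta n$. The same holds for dropping $\sum_i z_i$ and the diagonal of $J$.

Next, $\Phi(r^2,h_i+\theta rz)-\Phi(0,h_i)$ is centred and sub-Gaussian given $h_i$, because $p_0\ge r^2$. Taylor expansion in $s$ and (3) now give, with exponentially high probability,
$$\frac1n\log\Big\langle\mathbf 1_{|\bar\sigma-r|\le\delta}\,e^{s\sum_i\varphi(\xi_i)\sigma_i}\Big\rangle\le sE\varphi(\xi)\Phi_x(r^2,\xi)+C(s^2+\delta).$$
Take $\delta=s^2$ and apply Chernoff's bound with small $s$ of either sign. ∎

### 3.3 Stability under tilting

Let $W_j=\langle\exp(t\sum_{i\le j}\epsilon_i\sigma_i)\rangle$. Let $\langle\cdot\rangle_j$ be the corresponding tilted Gibbs average, and put $\mathfrak m_j=\langle\sigma_{j+1}\rangle_j$. Let $\tilde P$ be the law of the disorder and signs reweighted by $W_j^\lambda$. Define
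$$\omega_t(x)=\tfrac12\log(\cosh^2t-x^2\sinh^2t).$$

**Lemma 7.** Consider sequences with $\lambda\to0$, $t$ bounded, $j<n$ and $j|t|=o(n)$. Then $\tilde E\,\omega_t(\mathfrak m_j)=F_0(t)+o(t^2)$.

*Proof.* The case $\theta=0$ is immediate. Put $i=j+1$.

*Passing from averages to one site.* The tilted law of the disorder and two replicas has density at most $e^{Cj|t|}=e^{o(n)}$. So every statement with $\approx$ survives the tilt.

Along a subsequence, either $j=o(n)$ or $t\to0$. In the first case, site $i$ is exchangeable with all but $o(n)$ sites. In the second, exchanging any two sites changes all weights by a factor $e^{O(t)}$. In both cases, the expectation of a bounded site observable at $i$ agrees with that of its site average up to $o(1)$.

If $h\equiv0$ and $\theta\le1$, the classical second moment argument and concentration give $\zeta=\delta_0$ and $R_{12}\approx0$. Thus $\tilde E\mathfrak m_j^2\to0$ and $F_0=\log\cosh$, which proves the claim. In the remaining case, Lemma 6 gives
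$$\tilde E\varphi(\xi_i)\mathfrak m_j\to E\varphi(\xi)\Phi_x(r^2,\xi).\tag5$$

*Deleting site $i$.* We have $W_j=W_j^-K_j/K_0$, where $W_j^-$ refers to the deleted system and
$$K_j=\langle\Upsilon\rangle^-_j,\qquad \Upsilon=\frac{\cosh(h_i+y)}{\cosh h_i}\in[e^{-|y|},e^{|y|}].$$
Given the deleted system, $K_j^{\pm1}$ and $K_0^{\pm1}$ have bounded moments of every order. Hence $\tilde P$ is within $O(|\lambda|)$ in total variation of the law $\tilde P^-$ reweighted by $(W_j^-)^\lambda$. Under $\tilde P^-$, the field and couplings of site $i$ have their original law and are independent of the rest.

For any set $B$ of configurations of the other spins, Cauchy–Schwarz gives
$$(\langle\mathbf 1_B\rangle_j^-)^2\le\langle\mathbf 1_B\rangle_j\,K_j\,\langle1/\Upsilon\rangle_j^-.$$
So the mean $\bar\sigma^-$ of the other spins also concentrates at $r$ in the deleted system.

Write $y=\theta\bar\sigma^-z^-+y^\perp$, where $z^-=\sum_{l\ne i}J_{il}$. Under $\tilde P^-$, the pair $(h_i,z^-)$ is independent of the process $y^\perp$ and of the deleted system. It follows that
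$$\mathfrak m_j=\frac{\langle\sinh(h_i+y)\rangle_j^-}{\langle\cosh(h_i+y)\rangle_j^-}=\tanh(h_i+\theta rz^-+Y_n)+o_P(1),$$
where $e^{2Y_n}=\langle e^{y^\perp}\rangle_j^-/\langle e^{-y^\perp}\rangle_j^-$ is independent of $(h_i,z^-)$.

*Identifying the limit.* Put $U_n(x)=\tilde E^-\tanh(x+Y_n)$. By (5),
$$E\varphi(\xi)U_n(\xi)\to E\varphi(\xi)\Phi_x(r^2,\xi).$$
The variable $\xi$ has a positive density, and $U_n$ has two uniformly bounded derivatives. By Arzelà–Ascoli, $U_n'\to\Phi_{xx}(r^2,\cdot)$ locally uniformly.

Finally, $\omega_t/t^2$ is uniformly Lipschitz on $[-1,1]$, and
$$\omega_t(\tanh x)=\frac12\int_{-|t|}^{|t|}(|t|-|s|)\,\mathrm{sech}^2(x+s)\,ds.$$
Since $E\Phi_{xx}(r^2,\xi+s)=E\Phi_{xx}(0,h+s)$, the claim follows. ∎

### 3.4 Proof of Proposition 5

We have
$$W_{j+1}/W_j=\cosh t+\epsilon_{j+1}\mathfrak m_j\sinh t=\exp\big(\omega_t(\mathfrak m_j)+\epsilon_{j+1}\vartheta_j\big).$$
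Here $|\vartheta_j|\le|t|$, $0\le\omega_t\le t^2/2$, and $\epsilon_{j+1}$ is independent of $(W_j,\mathfrak m_j,\vartheta_j)$. Hence, for $|\lambda|\le1$ and $|t|\le T$,
$$EW_{j+1}^\lambda\le EW_j^\lambda\cdot\exp\big(\lambda\tilde E\omega_t(\mathfrak m_j)+C\lambda^2t^2\big).$$

By Lemma 7 there is $\eta>0$ such that $|\tilde E\omega_t(\mathfrak m_j)-F_0(t)|\le\delta t^2/4$ whenever $n\ge1/\eta$, $|\lambda|\le\eta$ and $j|t|\le\eta n$. Iterate over $j<k$, and apply Markov's inequality with a small fixed $\lambda$ of either sign. This proves the proposition with $F_0$ in place of $F$ whenever $k|t|\le\eta n$. That settles $\kappa=0$.

If $\kappa>0$, comparison with (3) shows that $|F-F_0|\le\delta t^2$ for $|t|\le\eta$. This covers $|t|\le\eta$, with $2\delta$ in place of $\delta$. The range $\eta\le|t|\le T$ follows from (3). ∎

### 3.5 Proof of Theorem 2 in phases (L) and (H)

By Proposition 5, $G(t)/k\to F(t)-t^2/(2\beta)$ in probability, uniformly on compact sets. With (2), this proves (L).

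In (H), take an integer $x$ with $|x|\le\sqrt k+1$, and put $t=\beta x/\sqrt k$. Since $F(t)\le t^2/(2\beta_c)$, with probability at least $1-2e^{-cx^2}$ we have
$$\langle e^{\beta X^2/2}\mathbf 1_{X\in[x,x+1]}\rangle\le e^{\beta/2}e^{G(t)}\le Ce^{-cx^2}.\tag6$$
As $Z_\beta\ge1$, this gives $E_Se^{cX^2}\le C$. Lemma 4 and (1) then give $w\asymp1/k$ and $D\asymp1$.

Suppose $R_{12}\to q$. By exchangeability, the overlap restricted to $S$ also tends to $q$. By §2 and the central limit theorem, the values of $X$ in finitely many null replicas converge to Gaussians with variance $1$ and covariance $q$. So the null Gibbs law of $X$ converges in distribution to the random measure $N(\sqrt qz,1-q)$.

Estimate (6) allows us to tilt this limit by $e^{\beta x^2/2}$. It also forces $\beta(1-q)<1$. Thus $X\Rightarrow N(0,V)$ under $P_S$.

Let $f_x$ be the value of $f$ at $M=x$. Squared Hellinger distance is at most KL, so Lemma 4(ii) and the binomial local limit theorem give
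$$\sum_{|x|\le K\sqrt k}\big(\sqrt{f_{x+2}}-\sqrt{f_x}\big)^2\le C_K/\sqrt k .$$
Hence $\sqrt f$ is locally equicontinuous as a function of $X$. It follows that $f$ converges locally uniformly to $dN(0,V)/dN(0,1)$. The bounds $-1/e\le f\log f\le\beta X^2f/2$ control the tails. So $D\to(V-1-\log V)/2$. ∎

## 4. Proof of Theorem 2 in phase (C)

Let $\langle\cdot\rangle_t$ be the Gibbs average for $H+tM$, and put $\nu=E\langle\cdot\rangle_t$. We take $|t|\le t_0$, with $t_0$ small. In Steps 1–3, $o(1)$ refers to $t\to0$ and $n\to\infty$.

**Step 1: the fixed point.** Put $\phi(p,t)=E\tanh^2(h+t+\theta\sqrt pz)$ and $\hat q=E\tanh^4(h+\theta\sqrt qz)$. The expansion in (C) gives $\phi(q,t)-q\sim(2\tau-1)A_0t^{2\tau-2}$. The heat equation and (AT) give
$$\partial_p\phi(q,0)=\gamma=\theta^2(1-4q+3\hat q)\le\theta^2(1-2q+\hat q)<1.$$
So the equation $q_t=(1-\frac kn)\phi(q_t,0)+\frac kn\phi(q_t,t)$ has a solution $q_t\ge q$ with
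$$q_t-q=\Big(\frac{\kappa(2\tau-1)A_0}{1-\gamma}+o(1)\Big)t^{2\tau-2}.$$
For $p\in[q,q_t]$ we have $\partial_pE\tanh(h+t+\theta\sqrt pz)=-(\gamma+o(1))t$. Therefore
$$\rho_t:=E\tanh(h+t+\theta\sqrt{q_t}z)=t/\beta-(A+o(1))t^{2\tau-1}.\tag7$$

**Step 2: cavity estimates.** This step is Talagrand's bootstrap; see also [5]. Put $\bar R_{ab}=R_{ab}-q_t$. Fix a site $i$ and write $s_a=\sigma_i^a$. Let $\nu_0$ be the system in which this site is decoupled and given the extra field $\theta\sqrt{q_t}z$. For a function $U$ of $p$ replicas, put $T_{ab}=s_as_b\bar R_{ab}$ and
$$\nu_0'(U)=\theta^2\nu_0\Big(U\Big[\sum_{a<b\le p}T_{ab}-p\sum_{a\le p}T_{a,p+1}+\tbinom{p+1}2T_{p+1,p+2}\Big]\Big).$$
The cavity estimates [7, §§1.6, 1.8] state that $\nu_0\le C\nu$ on nonnegative functions and that, for conjugate exponents $\alpha,\alpha'$,
$$|\nu(U)-\nu_0(U)|\le C\|U\|_\alpha\|\bar R_{12}\|_{\alpha'},\qquad |\nu(U)-\nu_0(U)-\nu_0'(U)|\le C\|U\|_\alpha\|\bar R_{12}^2\|_{\alpha'}.\tag8$$
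Norms are taken under $\nu$. The proofs use only Gaussian integration by parts at site $i$, so the fields need not be identically distributed.

Let $x=(\nu(\bar R_{12}^2),\nu(\bar R_{12}\bar R_{13}),\nu(\bar R_{12}\bar R_{34}))^T$ and $q_i=\nu_0(s_1s_2)$. The $q_i$ average to $q_t$. Expand one overlap in each entry of $x$ as a sum over sites, and apply (8). This gives
$$x=\theta^2\begin{pmatrix}d_2&-4d_1&3d_0\\ d_1&d_2-2d_1-3d_0&6d_0-3d_1\\ d_0&4d_1-8d_0&d_2-8d_1+10d_0\end{pmatrix}x+O\big(n^{-1}+\nu|\bar R_{12}|^3\big).$$
Here $d_2,d_1,d_0$ are the site averages of $1-q_i^2$, $q_i-q_i^2$ and $\nu_0(s_1s_2s_3s_4)-q_i^2$.

The matrix has eigenvalues $d_2-2d_1+d_0$ and, twice, $d_2-4d_1+3d_0$. They tend to $1-2q+\hat q$ and $1-4q+3\hat q$. By Step 1 the system is uniformly invertible, so
$$\nu(\bar R_{12}^2)\le C/n+C\nu|\bar R_{12}|^3.$$
The tilt has density at most $e^{4k|t|}$, and $R_{12}\approx q$. So for any $\delta>0$ and sufficiently small $|t|$,
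$$\nu(|\bar R_{12}|>\delta)\le e^{-cn}.$$
Consequently
$$\nu(\bar R_{12}^2)\le C/n,\qquad \nu(\bar R_{12}^4)=o(1/n).$$

Applying (8) to $s_1s_2-q_i$ gives $\nu(\bar R_{12})=\theta^2(d_2-4d_1+3d_0)\nu(\bar R_{12})+O(1/n)$. Thus $\nu(\bar R_{12})=O(1/n)$. Applying (8) to $s_1$ then gives
$$\nu(\sigma_i)=\rho_t+O(1/n)\qquad(i\in S).\tag9$$

Let $\bar M_a=M(\sigma^a)-k\rho_t$. For $i\in S$, let $\bar M_a^-=\bar M_a-(s_a-\rho_t)$. By symmetry,
$$\nu(\bar M_1\bar M_a)/k=\nu\big((s_1-\rho_t)(s_a-\rho_t)\big)+\nu\big((s_1-\rho_t)\bar M_a^-\big).$$
The last term vanishes under $\nu_0$.

For $a=1$, (8) bounds that term by $C(\|\bar M_1\|_2+1)/\sqrt n$. Hence $\nu(\bar M_1^2)\le Ck$.

For $a=2$, the term is $o(1)$. Indeed, its $\nu_0'$ part is $O(t)$, because $\nu_0((s_1-\rho_t)s_bs_{b'})=O(t)$. Its remainder is at most $C\sqrt k\,\|\bar R_{12}^2\|_2=o(1)$.

So $\Xi(t)=\langle M\rangle_t-k\rho_t$ satisfies
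$$E\,\Xi(t)^2\le Ck,\qquad E\,\Xi(t)^2=k(q+o(1)).\tag{10}$$

**Step 3: linearization.** Put $Y(t)=\int_0^t\Xi=\log W(t)-k\int_0^t\rho_s\,ds$. By (10), $EY(t)^2\le kt^2(q+o(1))$.

For $i\in S$, write $W(t)=W'(\cosh t+\mathfrak m\sinh t)$. Here $W'$ uses the tilt on $S\setminus\{i\}$, and $\mathfrak m=\langle\sigma_i\rangle_t+O(t)$. A gauge flip at $i$ fixes $W'$ and reverses $\langle\sigma_i\rangle_0$. Therefore
$$E[\langle\sigma_i\rangle_0\log W(t)]=t\,E[\langle\sigma_i\rangle_0\langle\sigma_i\rangle_t]+O(t^2)=t(q+o(1)).$$
The last equality follows from $R_{12}\approx q$, by the first step of the proof of Lemma 7.

Summing over $i\in S$ gives $E[\Xi(0)Y(t)]=kt(q+o(1))$. Hence
$$E\big(Y(t)-t\,\Xi(0)\big)^2=o(kt^2).\tag{11}$$
The signs of the $\langle\sigma_i\rangle_0$ are independent and fair given their moduli, and $k^{-1}\sum_{i\in S}\langle\sigma_i\rangle_0^2\to q$. So $\Xi(0)/\sqrt k\Rightarrow\sqrt qz$.

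**Step 4: the case $h\not\equiv0$.** Put $t_*=k^{-1/(4\tau-2)}$. For $t_*\le s\le t_0/2$, (7) gives
$$\sup_{s\le|t|\le2s}G(t)\le-cks^{2\tau}+\int_{-2s}^{2s}|\Xi|.$$
Note that $ks^{2\tau}\ge k^{1/3}$. Chebyshev's inequality, (10) and (2) yield
$$P_S(s\le\beta|u|\le2s)\le C(t_*/s)^{4\tau-2}.$$
By Proposition 5, (2) and the condition on $F$ in (C), we also have $P_S(\beta|u|\ge t_0/2)\le e^{-ck}$. Thus $P_S(|u|>xt_*)\le Cx^{-6}$ for $x\ge1$.

By (7) and (11),
$$\frac{G(xt_*)}{t_*\sqrt k}=x\frac{\Xi(0)}{\sqrt k}-\frac{Ax^{2\tau}}{2\tau}+o_P(1).$$
The error is uniform on compact sets, because (10) bounds the derivative in $L^2$. The polynomial on the right has a unique maximizer, and $t_*\sqrt k\gg\log k$. So (2) gives the stated limit law. The tail bound gives the asymptotics of $w$ and the fourth moment bound.

**Step 5: the case $h\equiv0$.** Here $q=0$, $\beta=1$ and $\tau=2$. Put $U=k^{1/4}u$. Stirling's formula gives
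$$P_0(M=x)\,e^{x^2/(2k)}\le Ck^{-1/2}e^{-x^4/(13k^3)}.$$
Hence, for fixed $\delta>0$ and large $k$,
$$E\langle e^{X^2/2+U^4/20}\rangle\le Ck^{1/4},\qquad E\langle e^{X^2/2}\mathbf 1_{|U|\le\delta}\rangle\le C\delta k^{1/4}.$$

We also have $Z_\beta=\sqrt{k/2\pi}\int e^{G(t)}dt$. By (7) and (9), $EG\ge-C$ on $[0,k^{-1/4}]$. Jensen's inequality gives $E\log(Z_\beta/k^{1/4})\ge-C$. Since $EZ_\beta\le Ck^{1/4}$, it follows that $E|\log(Z_\beta/k^{1/4})|\le C$.

Another use of Jensen's inequality gives
$$E_SU^4/20\le E\log\big(\langle e^{X^2/2+U^4/20}\rangle/Z_\beta\big)\le C.$$
Splitting according to whether $Z_\beta\le\sqrt\delta\,k^{1/4}$ gives $P_S(|U|\le\delta)\le C/\log(1/\delta)+C\sqrt\delta$. This completes the proof of Theorem 2. ∎

## 5. Lower bounds for detection

View the data as $n$ columns in $\{\pm1\}^m$, and put $\lambda=k^2/n$.

### 5.1 Two lemmas

The first lemma uses a second moment for small intersections and a fractional moment for large ones.

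**Lemma 8.** Place $k$ exchangeable columns on a uniformly random set $S$. Let the other columns be independent and uniform. Let $L_j$ be the density of $j$ planted columns with respect to the uniform law. Suppose $Bj_0\le1$, $B\lambda^2\to0$, $\eta_n\to0$, and:

- (a) $E_0L_j^2\le e^{Bj^2}$ for $j\le j_0$;
- (b) for each $j_0<j\le k$ there is $s\in(1,2]$ with $(E_0L_j^s)^{1/j}\le\eta_n\,(j/k)(n/k)^{s-1}$.

Then the total variation distance from the uniform law tends to zero.

*Proof.* Let $\bar L$ be the likelihood ratio of the mixture, and fix the planted set $S$. The conditional mean of $\bar L$, given the columns in $S$, is
$$\Gamma=\sum_{T\subset S}P(S'\cap S=T)\,L_T.$$
Here $S'$ is a uniform $k$-set, and $L_T$ is $L_{|T|}$ evaluated on the columns in $T$. Note that $P(S'\cap S=T)\le(k/n)^{|T|}$. Split $\Gamma=\Gamma'+\Gamma''$ according to whether $|T|\le j_0$.

Choose $K\to\infty$ with $BK^2\lambda^2\to0$. We have $P(|S'\cap S|=j)\le(e\lambda/j)^j$. Splitting at $j=K\lambda$ and using (a) gives
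$$E_S\Gamma'\le e^{BK^2\lambda^2}+\sum_{j\ge1}(e^2/K)^j=1+o(1).$$
The function $\min(1,x)$ is subadditive and at most $x^{s-1}$. So (b) gives
$$E_S\min(1,\Gamma'')\le\sum_{j>j_0}\binom kj(k/n)^{j(s-1)}E_0L_j^s\le\sum_{j\ge1}(e\eta_n)^j\to0.$$
For each $\delta>0$, symmetry and Jensen's inequality now give
$$E_0\sqrt{\bar L}=E_S\bar L^{-1/2}\ge E_S\Gamma^{-1/2}\ge E_S(\Gamma'+\delta)^{-1/2}-o(1)\ge(1+\delta)^{-1/2}-o(1).$$
Thus the Hellinger affinity tends to one. ∎

**Lemma 9.** Let $\sigma\in\{\pm1\}^k$ be uniform given its mean $u$. Let $f_j$ be the density of its first $j$ coordinates with respect to the uniform law.

(i) If $u$ is deterministic, then $f_j\le(k+1)^{j/k}\prod_{i\le j}(1+u\sigma_i)$.

(ii) Suppose $u$ is symmetric and $\|u\|_d\le\rho+K\sqrt{d/k}$ for all even $d$. There are $\delta,C>0$, depending only on $K$, such that
$$E_0f_j^2\le\exp\big(Cj^2(\rho^4+k^{-2})\big)\qquad\text{for }j\le\delta k.$$

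*Proof.* (i) Let $\pi_N$ be the Binomial$(N,(1+u)/2)$ mass function. Our slice is at the mode of $\pi_k$. So the ratio of $f_j$ to the product is at most $\max\pi_{k-j}/\max\pi_k$. The identity
$$\pi_{N-1}(x)=\tfrac{N-x}N\pi_N(x)+\tfrac{x+1}N\pi_N(x+1)$$
bounds this ratio by $(k+1)/(k-j+1)$. By log-convexity in $j$, this is at most $(k+1)^{j/k}$.

(ii) Let $e_d(u)=E[\sigma_1\cdots\sigma_d\mid u]$. Then $\binom kde_d(u)$ is the coefficient of $x^d$ in $\prod_i(1+x\sigma_i)$. On the complex circle $|x|=r$, this product has modulus at most $\exp(rk|u|+kr^2/2)$. Cauchy's estimate at $r=d/(k|u|+\sqrt{dk})$ gives
$$|e_d(u)|\le\big(e(|u|+\sqrt{d/k})\big)^d.$$
Odd moments vanish by symmetry. Parseval's identity therefore gives
$$E_0f_j^2=\sum_{d\text{ even}}\binom jd(Ee_d(u))^2\le\cosh(Cj\rho^2)+\sum_{d\ge2}(Cj/k)^d.$$
This implies the claim. ∎

### 5.2 Phase (H)

The assumption $m\ll m_{\rm glob}$ forces $k=o(n)$. Lemma 9(ii) applies with $\rho=0$. It gives $E_0L_j^2\le e^{Bj^2}$ for $j\le\delta k$, where $B=Cm/k^2$ and $B\lambda^2\to0$. Take $j_0=\min(1/B,\delta k)$. It remains to check (b).

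For $1/B<j\le\delta k$, take $s=2$. We need $\lambda e^{Bj}/j\to0$ uniformly. This function of $j$ is log-convex, so it suffices to check the endpoints. Since $m\le Ck\log(n/k)$, the endpoint values are at most $Cm/n$ and $\delta^{-1}(n/k)^{C\delta-1}$. Both tend to zero if $\delta$ is small.

For $j>\delta k$, Han's entropy inequality gives $E_S\log f_j\le jD/k$. For small $c$, (1) and Theorem 2 give
$$E_Sf_j^{c}=E_0f_j^{1+c}\le E_0f^{1+c}\le C,\qquad E_Sf_j^{-c}\le1.$$
Hence, for $s$ close to $1$,
$$\log E_0f_j^s\le(s-1)jD/k+C(s-1)^2.$$
Fix $s-1$ small in terms of $\delta$ and $\varepsilon$. Then $(E_0L_j^s)^{1/j}\le(n/k)^{(s-1)(1-\varepsilon/2)}$, which gives (b). ∎

### 5.3 Phases (C) and (L)

We treat these together. Put $a=\log(n/k)$ and use the following notation.

| | $b$ | $\psi(s)$ |
|---|---|---|
| (C) | $\log(kw)$ | $s(s-1)w/2$ |
| (L) | $\log k$ | $\psi_\mu(s)$ |

Let
$$N(s)=(s-1)a-b,\qquad \Delta=a-b\to\infty,\qquad m_*=\sup_{1<s\le2}\frac{N(s)}{\psi(s)}.$$
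In (L), $m_*=m_\mu$. In (C), maximizing $(a+b)/s-b/(s-1)$ shows that $m_*=m_{\rm loc}$. Since $N(s)\le(s-1)\Delta$ and $\psi(s)\asymp(s-1)w$, we have $m_*w\asymp\Delta$.

Let $u_\ell$ be the value of $u$ in sample $\ell$. If $m\to\infty$ and $K\to\infty$ arbitrarily slowly, Theorem 2 shows that with probability tending to one,
$$\sum_\ell u_\ell^2=(1+o(1))mw,\qquad \sum_\ell u_\ell^4\le Kmw^2.\tag{12}$$
In (L), all but $o(m)$ of the $|u_\ell|$ are also within $o(1)$ of $[\mu_-,\mu_+]$. Call such sequences *typical*.

For the lower bound take $\mu=\mu_+$. We may increase $m$ so that $m\to\infty$. By convexity of total variation, we may condition on a typical sequence $(|u_\ell|)$.

We have $\psi_u(s)\le s(s-1)u^2/2+Cu^4$ and $\log k=o(kw)$. Lemma 9(i), with convexity to handle the random signs, gives in both phases
$$\frac1j\log E_0L_j^s\le\sum_\ell\psi_{u_\ell}(s)+\frac{2m\log(k+1)}k\le m\psi(s)+o(\Delta).$$

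The function $N(s)/(s-1)$ is increasing, and $\psi(s)/(s-1)$ is proportional to a fixed continuous positive function on $[1,2]$. So we can choose $s\ge1+c$ with $N(s)\ge(1-\varepsilon/2)m_*\psi(s)$. For $m\le(1-\varepsilon)m_*$, the last display is then at most $N(s)-c\Delta$. Thus (b) of Lemma 8 holds whenever $\log(k/j)\le b+o(\Delta)$.

In (L) this covers every $j\ge1$, and we take $B=j_0=0$.

In (C), take $B=CKmw^2$ and $j_0=\min(1/B,1/w)$, which is $o(k)$. Lemma 9(ii), with $\rho=|u_\ell|$ in sample $\ell$, gives (a). If $K$ grows slowly enough, then $B\lambda^2=CKm/m_{\rm glob}\to0$ and
$$\log(k/j_0)\le b+\log(CK\Delta)=b+o(\Delta).$$
Lemma 8 applies in both phases. ∎

## 6. Tests

**The global test.** Consider $\sum_\ell[(\sum_{i\le n}\sigma_i^{(\ell)})^2-n]$. Its null mean is zero. By Lemma 4, its mean under $P_S$ is $m(k^2w-k)\ge cmk^2w$. Its variance under either hypothesis is at most $Cm(n^2+k^4w^2)$.

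Chebyshev's inequality gives $\mathcal R_m\to0$ when $m\gg1+m_{\rm glob}$. If $k^2w\gg n$ in (C) or (L), Theorem 2 gives $|M|/\sqrt n\to\infty$ in probability, so one sample suffices. This proves Theorem 1(c) and the global part of (a).

**The local test in (H).** Reject if the likelihood ratio of some $k$-set exceeds $(en/k)^{(1+\varepsilon/2)k}$. The null error tends to zero by Markov's inequality and a union bound. Under $P_S$, the log-likelihood ratio of $S$ has mean $mD$ and variance $O(m)$. So the power tends to one.

**The local tests in (C) and (L).** Use the notation of §5.3. In (L), after decreasing $\varepsilon$, we may take a fixed $\mu$ slightly below $\mu_-$. Discard samples so that $m=\lceil(1+\varepsilon)m_*\rceil$. Passing to subsequences, there are two cases.

*Case 1: $\log k=o(\log n)$.* Let
$$I(x)=\tfrac{1+x}2\log(1+x)+\tfrac{1-x}2\log(1-x).$$
Reject if $\sum_\ell I(M_T^{(\ell)}/k)\ge(1+\varepsilon/2)\log n$ for some $k$-set $T$. Since $P_0(M_T=kx)\le e^{-kI(x)}$, the null error is at most
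$$n^k(k+1)^mn^{-(1+\varepsilon/2)k}.$$
This tends to zero because $m\log(k+1)=o(k\log n)$.

Taking $s$ close to $1$ in the definition of $m_*$ shows that $m_*\psi'(1)\ge(1-o(1))\log n$. For typical $(u_\ell)$ we have $\sum_\ell I(u_\ell)\ge(1-o(1))m\psi'(1)$. So the power tends to one.

*Case 2: $\log k\ge c\log n$.* In (C) we may assume $m=O(m_{\rm glob})$, since otherwise the global test applies along a subsequence. Then $1/w\le Ce^{2\Delta}$, so $\Delta\asymp\log n$.

In both phases $b\ge ca$. Hence, on $[1,2]$,
$$g(s):=m\psi(s)-N(s)\ge\max\{\varepsilon m_*\psi(s),\,b-(s-1)a\}\ge c\Delta.$$
Let $s$ minimize $g$ on $[1,2]$. Define a family of half-spaces in $\{\pm1\}^m$.

- In (L), use $\{x:v\cdot x\ge my\}$ for $v\in\{\pm1\}^m$, where $y=\tanh(s\,\mathrm{artanh}\,\mu)$.
- In (C), use $\{x:v\cdot x\ge s|v|^2\}$, where $v$ ranges over the $(k+1)^m$ possible values of $(u_\ell)$.

Let $\Lambda$ be the logarithm of the number of choices of $v$. Then $\log(k/\Lambda)\ge b-o(\Delta)$.

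Reject if some half-space contains more than $np_0+2\sqrt{np_0\Lambda}+2\Lambda$ columns, where $p_0$ is its uniform probability. By Bernstein's inequality, the null error is at most $e^{-\Lambda}$.

Under $P_S$, condition on typical $(u_\ell)$. Choose $v_\ell=\operatorname{sign}u_\ell$ in (L) and $v_\ell=u_\ell$ in (C). A planted column has independent entries with means $u_\ell$. Let $p_1$ be its probability of lying in the chosen half-space. Then
$$\log p_0\le-m\big(s\psi'(s)-\psi(s)\big)+o(\Delta),$$
$$\log p_1\ge-m\big((s-1)\psi'(s)-\psi(s)\big)-o(\Delta).$$

The first bound is Chernoff's. For the second, use the change-of-measure inequality
$$\log P(B)\ge-\frac{\mathrm{KL}(P'\|P)+\log2}{P'(B)}.$$
In (L), let $P'$ give $v_\ell x_\ell$ the mean $\max(y+\delta,|u_\ell|)$. In (C), let it give $x_\ell$ the mean $(s+\delta)u_\ell$; this is allowed because (12) gives $\max_\ell|u_\ell|\to0$. The half-space has $P'$-probability tending to one. Computing the divergence and letting $\delta\downarrow0$ gives the bound.

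It follows that $p_1/p_0\to\infty$ and
$$\log\frac{kp_1}\Lambda\ge g(s)+(1-s)g'(s)-o(\Delta),\qquad \log\frac{(kp_1)^2}{np_0\Lambda}\ge g(s)+(2-s)g'(s)-o(\Delta).$$
Since $s$ minimizes $g$ on $[1,2]$, both derivative terms are nonnegative. So both right sides tend to infinity.

The count has conditional mean $np_0+k(p_1-p_0)$. Its variance is at most $np_0+kp_1$, because sampling without replacement is negatively associated. This applies after multiplying row $\ell$ by the sign of $v_\ell$, which makes the half-space an increasing event. Chebyshev's inequality completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 3

For the lower bound, consider the $k(n-k)\ge n-1$ sets obtained by replacing one element of a fixed set. By Lemma 4(ii) and Fano's inequality, the average success probability over them is at most $(Cmw+\log2)/\log(n-1)$.

For the upper bound, choose the $k$-set $T$ that maximizes $\sum_\ell(M_T^{(\ell)})^2$. Condition on $(u_\ell)$ satisfying the first part of (12), which holds with high probability in all three phases.

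If $|S\setminus T|=j$, then $M_T=(k-j)u+\eta$. The noise $\eta$ is conditionally centred, with $E\eta^2\le j(2k-j)/(k-1)$. By Hoeffding's inequality it is sub-Gaussian with variance proxy $2j$. Now
$$M_S^2-M_T^2=j(2k-j)u^2-2(k-j)u\eta-\eta^2.$$
Since $kw\ge1+c$, the sum of this expression over the samples has conditional mean at least $cjkmw$.

Apply the sub-Gaussian bound to the linear term and Bernstein's inequality to $\eta^2$. The sum is nonpositive with probability at most $2e^{-cjmw}$. There are at most $n^{2j}$ such sets $T$, so a union bound succeeds when $mw\ge C\log n$. ∎
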